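# Exact Structure of Trapped Bose Condensate Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove structure theorems for the ground states of a binary condensate in an isotropic harmonic trap. They hold in the full Gross-Pitaevskii theory, at all particle numbers. If a buoyancy ratio is below 1/50, every ground state is concentric, whatever the masses and however immiscible the species. For miscible mixtures, we find the sharp bound on this ratio that guarantees a monotone density profile. It is strictly smaller than the Thomas-Fermi value. For equal oscillator lengths, we show that a straight line in the plane of particle numbers decides which species of a miscible mixture lies inside.

---

The standard picture of two condensates sharing a trap is due to Ho and Shenoy [1]. Within the Thomas-Fermi approximation (TFA), they found concentric layers and gave an algorithm for their densities. The kinetic energy that TFA discards can change this picture completely. It gives the interface between immiscible condensates a tension, which can push them to opposite sides of the trap [2]. Such symmetry breaking has been proved in limiting regimes [3,4]. It is therefore natural to ask when the layered structure is exact.

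Rigorous answers valid at all particle numbers have relied on miscibility, which makes the energy convex in the densities. For planar miscible mixtures, Aftalion, Noris and Sourdis [5] proved uniqueness and radial symmetry, and obtained the profiles at large particle numbers (see also [6]). They noted that the usual moving plane method does not readily apply to repulsive mixtures. For immiscible mixtures there are approximate stability analyses [7] and constructions of radial solutions at large coupling [8]. We know of no earlier theorem that gives concentric ground states at all particle numbers beyond the miscibility threshold.

In this paper we consider two species in three dimensions, with masses $M_i$, particle numbers $N_i>0$ and traps $k_ir^2/2$. The couplings between like atoms are $G_1,G_2>0$, and that between unlike atoms is $G_{12}>0$. We use the parameters $\alpha,\beta$ of Ref. [1] and two others:
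$$
\alpha=\frac{G_{12}}{\sqrt{G_1G_2}},\quad \beta=\frac{k_2}{k_1}\sqrt{\frac{G_1}{G_2}},\quad b=\alpha\beta=\frac{k_2G_{12}}{k_1G_2},\quad \kappa=\frac{M_2k_2}{M_1k_1}.
$$
The mixture is miscible for $\alpha<1$. In TFA, an atom of 1 displaces $G_{12}/G_2$ atoms of 2, so $b$ is the ratio of its buoyancy to its weight (compare [9]). We also need a number defined by a single condensate. For $\mu>3$, let $f_\mu$ be the positive decaying solution of $\Delta f=(r^2+f^2-\mu)f$, and set
$$
\Gamma=\sup_{\mu>3,\ r>0}\ \frac{-(f_\mu^2)'(r)}{2r}.
$$
TFA would give $\Gamma=1$.

We shall prove three results.

**(a)** *If $b<1/50$, then for all $\alpha,\kappa,N_1,N_2$, both densities of every ground state are spherically symmetric, and that of species 1 is nonincreasing.*

**(b)** *One has $1<\Gamma\le5$. For given $b$, the density of species 1 is nonincreasing for all $\alpha<1$ and all $\kappa,N_1,N_2$ if and only if $b\le1/\Gamma$.*

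**(c)** *Let $\kappa=1$ and $\alpha<1$, and put*
$$
D=(k_1G_2-k_2G_{12})N_2-(k_2G_1-k_1G_{12})N_1 .
$$
*If $D>0$, the density of 1 is nonincreasing and the ratio of the density of 2 to that of 1 increases strictly with $r$. If $D<0$, the roles are exchanged. If $D=0$, the densities are proportional.*

Result (a) is the main one. Its condition does not involve $G_1$, so it allows arbitrarily large $\alpha$. It is optimal up to the numerical factor. Indeed, for identical masses, traps and self-interactions, every $b=\alpha>1$ gives nonspherical ground states at large particle numbers and suitable population ratios [4].

We measure lengths in units of $(\hbar^2/M_2k_2)^{1/4}$ and energies in units of $\frac12\hbar\sqrt{k_2/M_2}$. In terms of the order parameters, let $u^2=G_{12}|\Psi_1|^2$ and $v^2=G_2|\Psi_2|^2$. Up to a constant factor, the Gross-Pitaevskii energy is
$$
E(u,v)=F[v]+\int\left(u^2v^2+\frac{\kappa|\nabla u|^2+r^2u^2}{b}+\frac{u^4}{2\alpha^2}\right),
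$$
$$
F[v]=\int\left(|\nabla v|^2+r^2v^2+\tfrac12v^4\right).
$$
A ground state minimizes $E$ at fixed $n_1=\int u^2$ and $n_2=\int v^2$.

We use the following standard facts [5,10,11]. Ground states exist. Up to constant phases they are positive, real analytic, and decay faster than any exponential. For $\alpha<1$, convexity in the densities implies that the ground state is the only positive finite-energy solution with the given $n_1,n_2$. Similarly, for bounded $U$ the problem
$$
e(U)=\min\left\{F[f]+\int Uf^2:\ \int f^2=n_2\right\}
$$
has a unique positive minimizer, which is radial if $U$ is.

The proof of (a) has three steps. **(I)** We bound the slope of species 2 around a radial obstacle $U$. **(II)** We show that rearranging $v^2+50r^2$, rather than $v$ itself, gives a lower bound on the energy. **(III)** We rearrange $u$ in the opposite direction.

Two elementary principles for radial functions will be used repeatedly.

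*Comparison.* Let $\varphi,f>0$ agree at $r=R$. Suppose that $\Delta\varphi\ge(W+\varphi^2)\varphi$ and $\Delta f=(W+f^2)f$, either for $r<R$ or, with rapid decay, for $r>R$. Then $\varphi\le f$ there. Otherwise, across a maximal interval where $\varphi>f$, the Wronskian $r^2(f\varphi'-\varphi f')$ would increase strictly from a nonnegative value to a nonpositive one.

*No return.* Let $(m\psi')'=\tilde mZ$ with $m,\tilde m>0$ for $r>0$, and $\psi'(0)=0$. Suppose that $Z$ decreases wherever $\psi'<0$. Then $m\psi'$, once negative, keeps decreasing. Indeed, on a maximal interval where $\psi'<0$, $Z$ takes negative values arbitrarily near the left end, and so is negative throughout.

**(I)** Let $U\ge0$ be smooth, radial and nonincreasing. The minimizer $f$ of $e(U)$ satisfies
$$
\Delta f/f=r^2+U+f^2-\mu,\qquad e(U)=\mu n_2-\tfrac12\int f^4. \tag{1}
$$
Put $q=-f'/f$, $P=q/r$ and $X=f^2P=-(f^2)'/2r$. We claim that
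$$
P\le1,\qquad X\le5, \tag{2}
$$
and that wherever $q>0$,
$$
q'\le\frac3P-2P,\qquad q'\le P+(1-P)(3+\sqrt6\,r). \tag{3}
$$

Apply the no-return principle to $\psi=e^{r^2/2}f$, with $m=r^2e^{-r^2}$, $\tilde m=m\psi$ and $Z=U+f^2+3-\mu$. If $\psi'$ were ever negative, $\psi$ would eventually become negative. Hence $P\le1$.

To prove (3), fix $R$ with $q(R)>0$. Take $\gamma>1$ and $0<a<q(R)$, and define for $r\ge R$
$$
p=\gamma r-(\gamma R-a)\frac{R^2}{r^2},\qquad \varphi=f(R)\exp\Big(-\int_R^rp\Big).
$$
Then $p\ge a+\gamma(r-R)$. Completing the square in $r-R$ gives
$$
\frac{\Delta\varphi}{\varphi}=p^2-3\gamma\ \ge\ r^2-R^2+\left[a^2-3\gamma-\frac{(R-\gamma a)_+^2}{\gamma^2-1}\right].
$$
Both $U$ and $\varphi$ are nonincreasing. If the bracket were at least $(\Delta f/f)(R)=q^2-q'-2P$, comparison would therefore give $\varphi\le f$. This would imply $q(R)\le a$, which is false. Letting $a\uparrow q(R)$, we obtain
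$$
q'+2P\le3\gamma+\frac{R^2(1-\gamma P)_+^2}{\gamma^2-1}.
$$
The choice $\gamma=1/P$ gives the first bound in (3). The choice $\gamma=1+R(1-P)/\sqrt6$, together with $\gamma^2-1\ge2(\gamma-1)$, gives the second. If $P=1$, let $\gamma\downarrow1$.

It remains to bound $X$. Differentiating (1) and using $U'\le0$ yields
$$
X\le1-P^2-rPP'+2P'/r+P''/2 .
$$
Since $X\le f^2\to0$, the positive supremum of $X$ is attained. At that point $P'=2rP^2$ and $P''\le2P^2+8r^2P^3$, so
$$
X\le1+4P^2+2r^2P^3.
$$
This also holds at $r=0$, where $P'/r$ means $P''$. If $r>0$, then $q'=P+2r^2P^2$, and (3) gives $2r^2P^3\le3-3P^2$. In either case $X\le5$.

**(II)** We first need an algebraic estimate.

*Lemma. Let $0<\epsilon\le1$, $\tau=1-r^2$ and $c=r(1-\epsilon\tau)$. If $\eta(r)\ge0$ solves $\tau\eta^2+2c\eta=\lambda$ on $0<r<1$ for a constant $\lambda\ge0$, then $\eta''\ge-36\epsilon^2r$.*

We may assume $\lambda>0$. Put $S=c+\tau\eta$, $j=c'-r\eta$ and $m=1+c/S\in[1,2]$. Differentiation gives $S\eta'=-\eta j$ and
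$$
S^2\eta''=\eta(B-6\epsilon rS),\qquad B=mj^2-2r\eta j+S\eta .
$$
Note that $\max\{r^3,(1-\epsilon)r\}\le c\le r$ and $c\le rc'\le(1+2\epsilon)c$. The arithmetic-geometric mean inequality and $\sqrt{m^2+2m}\ge m+5/7$ give
$$
\begin{aligned}
B-S\eta&=mc'^2-2(m+1)rc'\eta+(m+2)r^2\eta^2\\
&\ge-\frac{2rc'\eta}{m+1+\sqrt{m^2+2m}}\ \ge\ -\frac{(1+2\epsilon)c\eta}{m+6/7}.
\end{aligned} \tag{4}
$$
There are three cases.

- If $\epsilon\le1/3$, then (4) and $c=(m-1)S$ give $B\ge5S\eta/12$. Completing the square in $\eta$ gives $\eta''\ge-108\epsilon^2r^2/(5S)$. Since $S\ge2r/3$, this is at least $-33\epsilon^2r$.
- If $j\le0$, then $B\ge S\eta$. Also $\eta\ge c/r^2$, so $S\ge c/r^2\ge r$. The same argument gives $\eta''\ge-9\epsilon^2r$.
- If $j>0$ and $\epsilon\ge1/3$, then $\eta\le(1+2\epsilon)c/r^2$, so $\eta/S\le1+2\epsilon$. By (4), $B\ge(6-14\epsilon)c\eta/13\ge-\frac23\epsilon r\eta$. Hence $\eta''\ge-\epsilon r[6(1+2\epsilon)+\frac23(1+2\epsilon)^2]$. This is at least $-36\epsilon^2r$, because $1+2\epsilon\le5\epsilon$ and $(1+2\epsilon)^2\le9\epsilon$.

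This proves the lemma.

We now define the rearrangement. Let $(u,v)$ be a ground state, and set
$$
C=50,\qquad w=v^2+Cr^2.
$$
Let $A_R=\{w<s(R)\}$ be the sublevel set with the same volume as the centered ball $B_R$. Define
$$
\sigma(R)=\sqrt{s/C},\qquad \rho(R)=s-CR^2=C(\sigma^2-R^2).
$$
Since $v>0$, the closure of $A_R$ lies in $B_\sigma$, and $\rho>0$. We shall prove that, for every $U$ as in (I),
$$
F[v]+\int U\rho\ \ge\ e(U). \tag{5}
$$

The function $w$ is analytic and tends to infinity, so its critical values form a discrete set [11]. Thus $s$ is continuous, increasing, and smooth outside a discrete set. In particular it is locally absolutely continuous. We also regard $R$ as a function of position, through $s(R(\mathbf x))=w(\mathbf x)$. It has the same distribution as $r=|\mathbf x|$.

For a function $h(r)$, write
$$
\langle h\rangle=\int_{A_R}h-\int_{B_R}h,\qquad Q(R)=\langle r^2\rangle .
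$$
If $h$ is nondecreasing on $(0,\sigma)$, then $\langle h\rangle\ge0$. The decay of $v$ makes $\rho$ and every $\langle r^k\rangle$ exponentially small at large $R$. Since $\langle r^k\rangle=\int_{A_R}(r^k-R(\mathbf x)^k)\,d^3x$, integration by parts gives
$$
\int a(R)(r^k-R^k)\,d^3x=-\int_0^\infty a'(R)\langle r^k\rangle\,dR \tag{6}
$$
for locally absolutely continuous $a$ of polynomial growth. Substituting $v^2=s(R)-Cr^2$ and using (6), we find $\int\rho=n_2$ and
$$
\int\left(r^2v^2+\tfrac12v^4\right)=\int\left(R^2\rho+\tfrac12\rho^2\right)+(C-1)\int_0^\infty s'Q\,dR. \tag{7}
$$
The last term is a gain, which must pay for any loss in the kinetic energy.

To estimate that loss, we use
$$
|\nabla v|^2\ge\boldsymbol\xi\cdot\nabla v^2-v^2|\boldsymbol\xi|^2, \tag{8}
$$
choosing the vector $\boldsymbol\xi$ separately on each regular level surface $\partial A_R$. Let $\mathbf n$ be its outward normal, and let $q=q(R)$ be the logarithmic slope from (I). Put
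$$
\omega=\min(1,\sigma^{-2}),\qquad \tau=\sigma^2-r^2,\qquad c=r(1-\omega\tau),
$$
so that $v^2=C\tau$ on $\partial A_R$. We distinguish two kinds of level, and on each define a function $y(r)$ with $y(R)=-q$.

[**A**: $q\le\omega R$]. Let $\eta(r)\ge0$ solve $\tau\eta^2+2c\eta=\lambda$, with $\lambda\ge0$ fixed by $\eta(R)=\omega R-q$. Set
$$
y=\eta-\omega r,\qquad g=y+\frac r\tau=\sqrt{\frac{c^2}{\tau^2}+\frac\lambda\tau},\qquad \boldsymbol\xi=g\,\mathbf n-\frac{\mathbf x}{\tau}.
$$
Since $g\ge g(0)=y(0)\ge0$, we have
$$
\boldsymbol\xi\cdot\mathbf n\ge y(0)+[y-y(0)]\,\hat{\mathbf x}\cdot\mathbf n .
$$
We apply the isoperimetric inequality to the first term and the divergence theorem to the second. This splitting is familiar from weighted isoperimetry [12].

Rescaling the lemma, with $\epsilon=\omega\sigma^2$, gives $y''\ge-36\omega^2r\ge-36r$. Thus $Y=y-y(0)+6r^3$ is convex and vanishes at 0, so $Y'+2Y/r$ is nondecreasing. The divergence of $[y-y(0)]\hat{\mathbf x}$ is $Y'+2Y/r-30r^2$. Therefore
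$$
\int_{\partial A_R}\boldsymbol\xi\cdot\mathbf n\ \ge\ -4\pi R^2q-30Q. \tag{9}
$$

[**B**: $q>\omega R$]. Here (2) forces $\sigma>1$ and $P>\sigma^{-2}$. Set
$$
\tilde q=q-R/\sigma^2,\qquad y=-r/\sigma^2-\tilde q,\qquad \boldsymbol\xi=y\,\hat{\mathbf x}.
$$
At fixed $R$, the divergence of this field is $-3/\sigma^2-2\tilde q/r$, which increases with $r$. Hence (9) holds without the term $-30Q$.

For both kinds of level, $|\boldsymbol\xi+\mathbf x/\tau|=|y+r/\tau|$. Since $\nabla v^2=|\nabla w|\mathbf n-2C\mathbf x$, inequality (8) becomes
$$
|\nabla v|^2\ge|\nabla w|\,\boldsymbol\xi\cdot\mathbf n+CH(r,R),\qquad H=-\tau y^2-2ry. \tag{10}
$$
Extend $\tilde q$ by zero on the levels **A**. Up to a function of $R$ alone,
$$
H=(2\omega-\omega^2\sigma^2)r^2+\omega^2r^4+\frac{2\tilde q}{\sigma^2}r^3+\tilde q^2r^2 .
$$
The first two coefficients are nonincreasing in $R$. Also $\sigma'\ge0$ and $0\le\langle r^3\rangle\le\frac32\sigma Q$. So (6) gives
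$$
\int[H(r,R)-H(R,R)]\,d^3x\ \ge\ -\int_{\mathbf B}(\tilde q')_+\left(\frac3\sigma+2\tilde q\right)Q\,dR. \tag{11}
$$

On the levels **B**, put $z=1/\sigma<1$. Then $\tilde q'=q'-z^2+Rs'/(C\sigma^4)$. As $P>z^2$, the bounds (3) imply
$$
qq'\le3R,\qquad q'-z^2\le(1-z^2)(3+\sqrt6R).
$$
Using $3z(1-z^2)\le2/\sqrt3$ and $\tilde q\le q\le R\le\sigma$, we obtain
$$
C(\tilde q')_+\left(\frac3\sigma+2\tilde q\right)\le5s'+C\left(9R+\tfrac72\right). \tag{12}
$$

Now integrate (10) by the coarea formula, over sets $A_R$ exhausting space. The main terms are
$$
\int[-qs'+CH(R,R)]=\int(-q\rho'-q^2\rho)=\int\rho\,(\mu-R^2-U-f^2),
$$
where we have integrated by parts and used (1). The errors are bounded by (9), (11) and (12). Add (7), and write $\delta^2=\int(\rho-f^2)^2$. Since $C-1-30=19$, the result is
$$
F[v]+\int U\rho-e(U)\ \ge\ \frac{\delta^2}2+19\int_0^\infty s'Q\,dR-50\int_{\mathbf B}\left(9R+\tfrac72\right)Q\,dR. \tag{13}
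$$

It remains to show that the right side is nonnegative. Let $J=\int_0^\infty2RQ\,dR$. By (6), $\int(R^2-r^2)^2d^3x=2J$. Decompose
$$
s=(f^2+50R^2)+(\rho-f^2).
$$
The first bracket has derivative at least $90R$, by (2). Hence (6) and the Cauchy-Schwarz inequality give
$$
\int_0^\infty s'Q\,dR=\int s\,(R^2-r^2)\,d^3x\ \ge\ 45J-\delta\sqrt{2J}.
$$

In the last term of (13), write $9R+\frac72=14R+(\frac72-5R)$. The first part costs at most $350J$. The second is positive only for $R<0.7$. On such a level of type **B**, we have $f^2\le5/P<5\sigma^2$ and $\sigma>1$, so
$$
\rho-f^2\ge45\sigma^2-50R^2\ge20\sigma^2 .
$$
Moreover $Q\le\frac{4\pi}3R^3\sigma^2$ and $R(\frac72-5R)\le49/80$. Therefore
$$
50\left(\tfrac72-5R\right)Q\ \le\ 11\sigma^2\cdot4\pi R^2\ \le\ 0.03\,(\rho-f^2)^2\,4\pi R^2 .
$$
The right side of (13) is thus at least
$$
0.47\,\delta^2-19\,\delta\sqrt{2J}+505J.
$$
This is nonnegative, because $2\cdot19^2=722<4\cdot0.47\cdot505$. We have proved (5). By uniform approximation, it extends to continuous, radial, nonincreasing $U\ge0$.

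**(III)** Let $u_*$ be the symmetric decreasing rearrangement of $u$. It has the same $L^2$ and $L^4$ norms as $u$, and no larger kinetic energy [13]. The Hardy-Littlewood inequality gives $\int u^2w\ge\int u_*^2\,s(r)$, that is,
$$
\int u^2v^2\ge\int u_*^2\rho-50\int r^2(u^2-u_*^2).
$$
Apply (5) with $U=u_*^2$, and let $f$ be the corresponding minimizer. Then
$$
E(u,v)\ \ge\ E(u_*,f)+\left(\frac1b-50\right)\int r^2(u^2-u_*^2).
$$
The last integral is strictly positive unless $u=u_*$. For $b<1/50$, minimality therefore forces $u=u_*$. Then $v$, being the unique minimizer of $e(u^2)$, is radial. This proves (a).

Next we turn to (b). The bound $\Gamma\le5$ is (2) with $U=0$. Suppose that $\Gamma\le1$. Then $\Delta f_\mu/f_\mu$ is nondecreasing, so it is at least its central value $-3P(0)\ge-3/f_\mu(0)^2$. Since $f_\mu(0)^2=\mu-3P(0)\ge\mu-3$,
$$
\int|\nabla f_\mu|^2\le\frac3{\mu-3}\int f_\mu^2 .
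$$
The functions $\mu^{-1/2}f_\mu(\sqrt\mu\,\mathbf x)$ would then stay bounded in $H^1$ as $\mu\to\infty$. But they converge in $L^2$ to $(1-r^2)_+^{1/2}$ [10], whose kinetic energy diverges logarithmically [14]. Hence $\Gamma>1$.

We can now sharpen (2) to $X\le\Gamma$. Fix $R$. The value $f_{\mu'}(R)$ runs continuously from 0 to $\infty$ as $\mu'$ runs from 3 to $\infty$, so we may choose $\mu'$ with $f_{\mu'}(R)=f(R)$. If $U(R)\le\mu-\mu'$, comparison gives $f\ge f_{\mu'}$ for $r>R$. Otherwise it gives $f\le f_{\mu'}$ for $r<R$. In both cases $f'(R)\ge f_{\mu'}'(R)$, as required.

Let $b\le1/\Gamma$ and $\alpha<1$. Start from a Gaussian $u_0$. Let $v_k$ minimize $E(u_k,\cdot)$ and $u_{k+1}$ minimize $E(\cdot,v_k)$, at the given particle numbers. If $u_k$ is radial and nonincreasing, then $X\le\Gamma$ makes $r^2/b+v_k^2$ nondecreasing. By rearrangement and uniqueness, $u_{k+1}$ is nonincreasing as well.

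The energies decrease, so a subsequence of $(u_k,v_k)$ converges weakly in the energy space and strongly in $L^2\cap L^4$. For all admissible $\tilde u,\tilde v$,
$$
E(u_k,v_k)\le E(u_k,\tilde v),\qquad E(u_k,v_k)\le E(\tilde u,v_k)+o(1).
$$
Cancelling common terms and passing to the limit shows that each limiting component minimizes $E$ given the other. The limit is thus a positive solution. By convexity it is the ground state, whose first component is therefore nonincreasing.

Conversely, let $b>1/\Gamma$. Choose $\mu$ so that $W=r^2/b+f_\mu^2$ decreases strictly on some interval, and choose $\nu$ larger than $W$ there. Take
$$
n_2=\int f_\mu^2,\qquad n_1=\alpha^2\int(\nu-W)_+,
$$
and write $u=\alpha\tilde u$. Then
$$
E=F[v]+\alpha^2\int\left[\frac\kappa b|\nabla\tilde u|^2+\Big(\frac{r^2}b+v^2\Big)\tilde u^2+\frac12\tilde u^4\right].
$$
Let $\alpha,\kappa\to0$. Uniform convexity in each density gives first $v^2\to f_\mu^2$ and then $\tilde u^2\to(\nu-W)_+$, both in $L^2$. This limit increases on an interval, so $u$ cannot be nonincreasing for small $\alpha,\kappa$. This proves (b).

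Finally we prove (c). Let $D>0$, which together with $\alpha<1$ implies $b<1$. We first minimize $E$ in a ball $B_L$ with free (Neumann) boundary conditions. The minimizer is unique, radial and positive up to the boundary. It depends continuously on the parameters, with all its derivatives. For $\kappa=1$, the ratio $t=v/u$ satisfies
$$
(r^2u^2t')'=r^2u^2t\,(u^2\Phi-\nu),\qquad \Phi=(1-b)t^2+1-b/\alpha^2, \tag{14}
$$
where $\nu$ is a constant. The integral $\int u^2\Phi$ is a positive multiple of $D$, so $\Phi>0$ at the maximum of $t$. There (14) gives $\nu\ge u^2\Phi>0$. At the minimum of $t$ it gives $u^2\Phi\ge\nu$. Hence $\Phi>0$ everywhere.

Suppose that $u'\le0$. Then $u^2\Phi$ decreases wherever $t'<0$. Since $t'(L)=0$, the no-return principle gives $t'\ge0$. Differentiating the equation for $u$ now shows that $p=-u'/r\ge0$ obeys
$$
-p''-\frac4rp'+V(r)p=2u+\frac{2b\,tt'u^3}{r}>0
$$
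with $V$ bounded. The strong maximum principle and Hopf's lemma give $p>0$ on $[0,L)$ and $p'(L)<0$. The property $u'\le0$ is therefore both open and closed along any path of parameters with $\kappa=1$, $\alpha<1$ and $D>0$.

Such a path joins the given mixture to an uncoupled one: first make $N_1$ small, then lower $G_{12}$ to zero. At $G_{12}=0$, the no-return principle applied to $-|\Psi_1|$ shows that $|\Psi_1|$ is nonincreasing, and the same strictness argument applies. Thus $u'\le0$ and $t'\ge0$ along the whole path.

As $L\to\infty$, compactness and uniqueness imply that these minimizers converge to the ground state. Both inequalities survive. By (14), a constant $t$ would force $\Phi=0$ and hence $D=0$. So the analytic function $t$ increases strictly. The case $D<0$ follows by exchanging the species. For $D=0$, the substitution $v=\sqrt{n_2/n_1}\,u$ makes the two equations identical. It gives the well-known single-mode solution, which is the ground state by uniqueness. This proves (c).

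These results separate the exact features of the layered picture from the approximate ones. Concentric structure survives arbitrarily far into the immiscible regime when the buoyancy ratio is small. The Thomas-Fermi conditions for monotone profiles of species 1 and 2, $\alpha\beta<1$ and $\alpha<\beta$, must be replaced by $\Gamma\alpha\beta\le1$ and $\Gamma\alpha\le\beta$ if they are to hold for all miscible mixtures. We have not treated anisotropic traps, vortex states, or uniqueness for $\alpha>1$. The best constant for spherical symmetry in (a) lies between 1/50 and 1 and remains to be found.

**References**

[1] T.-L. Ho and V. B. Shenoy, Phys. Rev. Lett. **77**, 3276 (1996).

[2] P. Öhberg and S. Stenholm, Phys. Rev. A **57**, 1272 (1998); B. D. Esry and C. H. Greene, Phys. Rev. A **59**, 1457 (1999).

[3] J. Royo-Letelier, arXiv:1202.1079; A. Aftalion and J. Royo-Letelier, Calc. Var. PDE **52**, 165 (2015).

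[4] M. Goldman and J. Royo-Letelier, arXiv:1401.1727.

[5] A. Aftalion, B. Noris and C. Sourdis, Commun. Math. Phys. **336**, 509 (2015); arXiv:1403.4695.

[6] C. Gallo, J. Math. Pures Appl. **106**, 1 (2016); J. Polo et al., arXiv:1502.05940.

[7] A. A. Svidzinsky and S. T. Chui, Phys. Rev. A **67**, 053608 (2003).

[8] J.-B. Casteras and C. Sourdis, arXiv:1903.09553.

[9] E. Timmermans, Phys. Rev. Lett. **81**, 5718 (1998).

[10] E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).

[11] Smooth solutions of analytic elliptic systems are analytic: C. B. Morrey, Amer. J. Math. **80**, 198 (1958). A real analytic function has finitely many critical values on a compact set: J. Souček and V. Souček, Comment. Math. Univ. Carolin. **13**, 45 (1972).

[12] M. F. Betta, F. Brock, A. Mercaldo and M. R. Posteraro, J. Inequal. Appl. **4**, 215 (1999).

[13] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001), Chaps. 3 and 7.

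[14] F. Dalfovo, L. Pitaevskii and S. Stringari, Phys. Rev. A **54**, 4213 (1996).
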